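# The optimal rate for estimating the power-law index of a preferential attachment network

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network with $n$ vertices grows by preferential attachment with an unknown attachment function $f(j)=j+O(j^{1-\rho})$, where $0<\rho\le1$. Its in-degrees have a power-law tail with index $\lambda>1$. We prove that the minimax rate for estimating $\lambda$ is
$$n^{-\rho/(\lambda+(2\rho-1)_+)}.$$
This is polynomially faster than the optimal rate for an independent sample with the same type of tail. The rate is attained from one unlabelled snapshot, and it cannot be improved by observing the whole growth history. The estimator compares the neighbours of hubs with the rest of the graph. Under a spectral condition, which all affine rules satisfy, a simple odds ratio attains the rate and gives explicit confidence intervals.

## 1. Introduction

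Wang and Resnick [17] studied the Hill estimator for networks because they wanted inference on the power-law index that is robust to modelling error. They proved consistency in a directed model with affine attachment, using $k\gtrsim\sqrt{n\log n}$ upper order statistics. The underlying question is how accurately the index can be estimated when the attachment rule is not known.

The best previous results are these.

* **Hill's estimator, affine attachment.** For the undirected model, Wang [15] proved asymptotic normality with error of order $k^{-1/2}$, for $k=o(n^{2/(\lambda+2)})$. Wang [16] found the limit law at the minimum-distance threshold of Clauset, Shalizi and Newman [3]. There the error has order $n^{-1/(\lambda+2)}$.
* **Independent samples.** For tails $cx^{-\lambda}(1+O(x^{-\rho}))$, the optimal rate is $n^{-\rho/(\lambda+2\rho)}$, by Hall and Welsh [8]. For $\rho=1$ this is the rate in [16]. The minimum-distance threshold is analysed in [2, 4].
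* **Parametric rules.** If the rule belongs to a known parametric family, likelihood methods attain $n^{-1/2}$ [5, 6, 14].
* **Unknown rules.** For sublinear trees, Gao, van der Vaart, Castro and van der Hofstad [7] estimate each value $f(j)$ consistently, up to a common factor.

I know of no previous rate, upper or lower, for the index under a nonparametric rule. This paper determines the optimal one. For $\rho=1$ it is $n^{-1/(\lambda+1)}$. On a Barabási–Albert graph the error therefore falls from $n^{-1/4}$ to $n^{-1/3}$, without assuming that the rule is affine.

The continuous-time embedding used below is standard [1, 13, 17]. Krapivsky and Redner [12] observed that the index depends on all values of an asymptotically linear $f$. The role of complex characteristic roots is known from urns and branching processes [10, 11]. Hui and Wang [9] use the neighbours of hubs for model diagnostics.

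## 2. Model and results

### The model

Fix integers $\ell\ge0$ and $m\ge1$. Let the *marks* $(I_t,M_t)$, $t\ge2$, be independent copies of an integer pair $(I,M)$ with
$$0\le I\le\ell,\qquad 0\le M\le m,\qquad IM=0,\qquad \mu:=\mathbb EM>0.$$

The graph $G_1$ is one vertex with $I_1\le\ell$ loops. Vertex $t$ sends $M_t$ edges, one after another. Each goes to an older vertex $v$ with probability proportional to $f(D_v)$, where $D_v$ is the current in-degree. Vertex $t$ also receives $I_t$ *initial edges* from older vertices. Their sources are chosen by any rule that depends on the past but not on $f$.

The function $f$ is unknown and belongs to
$$\mathcal F=\mathcal F(\rho,K)=\{f:\ f(j)\ge 1/K,\ \ |f(j)-j|\le K(j+1)^{1-\rho}\ \text{ for all } j\ge0\}.$$
Taking the asymptotic slope to be 1 is only a normalisation. No monotonicity is assumed.

Two examples are the following.

* Let $(I,M)$ be $(0,1)$ with probability $\alpha$ and $(1,0)$ otherwise, and let $f(j)=j+\delta_{\rm in}$. This includes the model of [17]. Reversing all edges covers its out-degrees.
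* Let $(I,M)=(0,m)$ and $f(j)=j+m+\delta$. Up to the seed graph, this is the model of [15, 16].

With empty products equal to 1, put
$$\pi_{i,j}(z)=\prod_{l=i}^j\frac{f(l)}{f(l)+z},\qquad \Lambda(z)=\frac1\mu\,\mathbb E\sum_{j\ge I}\pi_{I,j}(z)\qquad(\Re z>1).$$
Let $\lambda=\lambda(f)>1$ be the real solution of $\Lambda(\lambda)=1$. Theorem 4 confirms that $\lambda$ is the tail index of the in-degrees. Set
$$\nu=(2\rho-1)_+,\qquad \kappa=\kappa(f)=\frac{\rho}{\lambda+\nu},\qquad u_*=n^{1/(\lambda+\nu)},$$
so that $u_*^{-\rho}=n^{-\kappa}$.

### The minimax rate

**Theorem 1 (upper bound from a snapshot).** Fix $\rho$, $K$ and the law of the marks. There is an estimator $\hat\lambda$, a function of the unlabelled directed graph $G_n$, such that
$$\lim_{C\to\infty}\limsup_{n\to\infty}\ \sup_{f\in\mathcal F}\mathbb P_f\big(|\hat\lambda-\lambda(f)|>Cn^{-\kappa(f)}\big)=0.$$

**Theorem 2 (lower bound given the history).** Let $f\in\mathcal F(\rho,K')$ with $K'<K$, and let $\eta>0$. There are $c>0$ and $f_n\in\mathcal F(\rho,K)$, with $\sup_j|f_n(j)/f(j)-1|\to0$, for which the following holds. For all large $n$, every estimator $\lambda^*$ based on the entire history up to $G_n$ satisfies
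$$\max_{f'\in\{f,f_n\}}\mathbb P_{f'}\big(|\lambda^*-\lambda(f')|\ge cn^{-\kappa(f')}\big)\ge\tfrac12-\eta.$$

### An odds ratio

Let $N_j$ and $N_{>x}$ count the vertices of $G_n$ with in-degree equal to $j$ and greater than $x$. Fix a smooth nondecreasing function $w$ with $w=0$ on $[0,1]$ and $w=1$ on $[2,\infty)$. For a threshold $u\ge1$, define the following sums over the edges $x\to v$, counted with multiplicity:
$$Q_j=\sum_{x\to v}w(D_v/u)\mathbf 1\{D_x=j\},\qquad Q_{>j}=\sum_{x\to v}w(D_v/u)\mathbf 1\{D_x>j\}.$$
Also put $Q=\sum_v w(D_v/u)D_v$ and $Q^{(2)}=\sum_vw(D_v/u)^2D_v$. For a fixed $J\ge\ell$, define
$$\tilde\lambda=\frac{N_J/N_{>J}}{Q_J/Q_{>J}}.\tag{2.1}$$
The data-driven threshold $\hat u$ is the largest $u\in\{1,2,4,\dots\}$ with $N_{>2u}\ge u^\nu$. Whenever a threshold or an estimator is undefined, set it equal to 1.

The idea behind (2.1) is as follows. In continuous time the graph grows like $e^{\lambda s}$ and a hub grows like $e^s$. So the age of a typical vertex is nearly exponential with rate $\lambda$, and the age of a hub's in-neighbour is nearly exponential with rate 1. At an exponential age of rate $z$, the odds of in-degree $J$ against in-degree above $J$ are $z/f(J)$. The unknown $f(J)$ cancels in (2.1). A hub of degree $D$ now supplies $D$ observations, whereas it supplies one to Hill's estimator.

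We will see that
$$\Phi(z)=(1-1/z)(1-\Lambda(z))$$
extends analytically to $\Re z>1-\rho$. Consider the condition

**(G)** $\lambda$ is the only zero of $\Phi$ in $\Re z\ge\lambda(1-\kappa)$.

For $f(j)=j+\delta$ we have $\Lambda(z)=(\mathbb EI+\delta)/(\mu(z-1))$. Then $\Phi(z)=1-\lambda/z$, and (G) holds. By the proof of Lemma 10, (G) is an open condition in $\mathcal F$ under pointwise convergence.

**Theorem 3 (confidence intervals).** Let $f\in\mathcal F$ satisfy (G), and let $J\ge\ell$.

(a) With $u=\hat u$, we have $\tilde\lambda-\lambda=O_P(n^{-\kappa})$.

(b) If $\rho>1/2$ and $u=u_n$ is deterministic with $u_*\ll u\ll n^{1/\lambda}$, then
$$\frac{\log\tilde\lambda-\log\lambda}{\hat\sigma}\Rightarrow N(0,1),\qquad \hat\sigma^2=\frac{Q^{(2)}}{Q}\Big(\frac1{Q_J}+\frac1{Q_{>J}}\Big).$$

This is a weighted form of the classical standard error of a log odds. If $u/u_*\to\infty$ slowly, the interval length is within an arbitrarily slowly growing factor of the minimax rate.

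Condition (G) can fail. Take $(I,M)=(0,1)$, with $f(j)=1$ for $j<k$ and $f(j)=j+b$ for $j\ge k$. Then
$$\Lambda(z)=\frac{1-(1+z)^{-k}}z+\frac{(1+z)^{-k}(k+b)}{z-1}.$$
Choose $b$ so that $\lambda=2$. As $k\to\infty$ we get $\Lambda(2+\zeta/k)\to(1+e^{-\zeta/3})/2$, so $\Phi$ has zeros at $2\pm6\pi i/k+o(1/k)$. The estimator of Theorem 1 filters out such zeros and does not need (G).

### Hill's estimator

As a by-product, the consistency theorem of [17] extends to the whole class and to all intermediate sequences. Let $D_{(1)}\ge D_{(2)}\ge\cdots$ be the ordered in-degrees, and put
$$\mathrm{Hill}_k=\frac1k\sum_{i\le k}\log\frac{D_{(i)}}{D_{(k+1)}},\qquad \mathrm{KS}_k=\sup_{y\ge1}\Big|\frac{N_{>yD_{(k+1)}}}{k}-y^{-1/\mathrm{Hill}_k}\Big|.$$
Let $\hat k$ minimise $\mathrm{KS}_k$ among the $k$ with $D_{(k+1)}>0$ and $\mathrm{Hill}_k>0$.

**Theorem 4.** For every $f\in\mathcal F$, almost surely:

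(a) $N_{>j}/n\to\mathbb E\pi_{I,j}(\lambda)$ for each $j$, and this limit is $c_fj^{-\lambda}(1+O(j^{-\rho}))$ with $c_f>0$.

(b) $\mathrm{Hill}_{k_n}\to1/\lambda$ for all sequences with $k_n\to\infty$ and $k_n/n\to0$.

(c) $\mathrm{Hill}_{\hat k}\to1/\lambda$.

## 3. Continuous time and basic estimates

In Sections 3–6, constants and the symbols $O_P,o_P$ are uniform over $f\in\mathcal F$ and over deterministic thresholds.

We have $f(j)\asymp j+1$, and
$$\log(1+z/f(j))=\frac z{j+1}+O((j+1)^{-1-\rho})\tag{3.1}$$
for $z$ in compact subsets of $(0,\infty)$. Hence $\pi_{i,j}(z)\asymp((i+1)/(j+1))^z$ for $j\ge i$. It follows that $\Lambda$ decreases strictly from $\infty$ to $0$ on $(1,\infty)$, and that $1+c\le\lambda\le C$. Since $\kappa<1/2$ and $\lambda\kappa\le\rho$,
$$\theta_0:=\max(\lambda/2,\,1-\rho)<\lambda(1-\kappa).\tag{3.2}$$

Write $\nabla\phi(j)=\phi(j+1)-\phi(j)$ and $\mathcal A\phi=f\nabla\phi$. Let $X$ be the pure birth process with generator $\mathcal A$, and let $P_s$ be its semigroup.

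**Lemma 5.** Suppose $X(0)\le\ell+1$. Then $\sup_se^{-s}(1+X(s))$ has bounded moments of every order, $e^{-s}X(s)$ converges almost surely, and
$$\mathbb P\big(\inf_se^{-s}(1+X(s))\ge c\big)\ge c.$$

*Proof.* The function $e_p(j)=1/\pi_{0,j-1}(p)\asymp(j+1)^p$ satisfies $\mathcal Ae_p=pe_p$. Since $1+X$ is dominated by a Yule process, $e^{-ps}e_p(X(s))$ is a martingale. So the martingale $e^{-s}e_1(X(s))$ is bounded in every $L^p$. By (3.1), $e_1(j)/j$ has a positive limit. Doob's inequality and martingale convergence give the first two claims.

Stop this martingale at the first time $\sigma$ at which it falls to $1/2$. It starts from a value at least 1, so Cauchy–Schwarz gives $1\le\frac12+C\,\mathbb P(\sigma=\infty)^{1/2}$. This is the last claim. ∎

**The embedding.** Given the marks, take independent copies $X_v$ of $X$, started at $I_v$. Vertex $v$ is born at time $T_v$, and afterwards has in-degree $D_v(s)=X_v(s-T_v)$. Let $A(s)$ count all jumps of born vertices up to time $s$. Put $\Sigma_v=M_2+\dots+M_v$ and $T_v=\inf\{s\ge0:A(s)\ge\Sigma_v\}$.

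The jumps numbered $\Sigma_{v-1}+1,\dots,\Sigma_v$ are the edges sent by $v$. By memorylessness, the first $n$ vertices at time $T_n$ form $G_n$. Sums over vertices at time $s$ run over the $V(s)$ vertices born by then. Put
$$F(s)=\sum_vf(D_v(s)),\qquad t_n=\lambda^{-1}\log n.$$

**Conditioning on the marks.** Almost surely, the number of occurrences of each mark value up to step $t$ differs from its mean by at most $\Xi\sqrt t\log(t+1)$. Here $\Xi$ is finite and its law does not depend on $f$. We may therefore condition on the marks and let constants depend on an upper bound for $\Xi$. Expectations involving the generic pair $(I,M)$ still refer to its original law.

Since $0\le A(s)-\Sigma_{V(s)}<m$, for each fixed $\beta\in(1/2,1)$ we have
$$\Delta_i(s):=\#\{v\le V(s):I_v=i\}-\frac{\mathbb P(I=i)}{\mu}A(s)=O\big((1+A(s))^\beta\big).\tag{3.3}$$
In particular $V\asymp F\asymp1+A$, so there is no explosion. Also $V(T_n)=n+O(n^\beta)$.

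**Lemma 6.** We have $\mathbb E(1+A(s))^2\le Ce^{2\lambda s}$, and
$$\sup_s|\log(1+A(s))-\lambda s|=O_P(1),\qquad \sup_n|T_n-t_n|=O_P(1).$$

*Proof.* Let $H(i)=\sum_{j\ge i}\pi_{i,j}(\lambda)\asymp i+1$. Then $f(i)(1+\nabla H(i))=\lambda H(i)$ and $\mathbb EH(I)=\mu$. Put
$$\mathcal H(s)=1+A(s)+\sum_v\big(H(D_v(s))-H(I_v)\big).$$
A jump from in-degree $i$ increases $\mathcal H$ by $\lambda H(i)/f(i)\asymp1$. So $\mathcal H\asymp1+A$. By (3.3), the drift of $\mathcal H$ is
$$\lambda\sum_vH(D_v)=\lambda\mathcal H+O(\mathcal H^\beta).$$
Thus $y=\mathbb E\mathcal H^2$ satisfies $y'\le2\lambda y+Cy^{(1+\beta)/2}$, which gives the moment bound.

Next, $\log\mathcal H$ has drift $\lambda+O(\mathcal H^{\beta-1})$, and its martingale part has quadratic variation rate $O(\mathcal H^{-1})$. The mean time spent with $A=a$ is at most $C/(1+a)$. Therefore
$$\mathbb E\int_0^\infty\mathcal H^{\beta-1}ds\le C\sum_a(1+a)^{\beta-2}<\infty.$$
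Hence $\sup_s|\log\mathcal H(s)-\lambda s|$ has bounded mean. Finally, $1+A(T_n)\asymp n$. ∎

We record a consequence:
$$\mathbb E\,\#\{v:\ s-T_v\in[i,i+1)\}\le Ce^{\lambda(s-i)}.\tag{3.4}$$

**Lemma 7.** (a) For $0\le b\le1$ and $x>0$,
$$\mathbb E\sum_v(1+D_v(s))^b\,\mathbf 1\{1+D_v(s)>x\}\le Ce^{\lambda s}x^{b-\lambda}.$$
The corresponding sum in $G_n$ is $O_P(nx^{b-\lambda})$.

(b) For each $\eta>0$ there is $c>0$ such that $\mathbb P(N_{>x}\ge cnx^{-\lambda})\ge1-\eta$ whenever $1\le x\le cn^{1/\lambda}$.

*Proof.* (a) The process $X_v$ is independent of $T_v$. Fix $p\ge\lambda+1$. By Lemma 5, a vertex with age in $[i,i+1)$ contributes at most $C\min(e^{bi},x^{b-p}e^{pi})$ in conditional mean. Sum over $i$ using (3.4). For $G_n$, use monotonicity in $s$ and Lemma 6.

(b) By Lemma 5, each vertex independently has probability at least $c_0$ of satisfying $1+X_v(s)\ge c_0e^s$ for all $s$. By Lemma 6, with probability at least $1-\eta/2$ all such vertices have $1+D_v(T_n)\ge c_1(n/v)^{1/\lambda}$. Those with $v\le c_2nx^{-\lambda}$ then have in-degree above $x$. Apply Chebyshev's inequality to their number. ∎

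## 4. Fluctuations of the degree counts

For $\phi$ with $|\phi(j)|\le C(1+j)^{1-\rho}$, define
$$N_\phi(s)=\sum_v\phi(D_v(s)),\qquad h_\phi(s)=\mu^{-1}\mathbb EP_s\phi(I).$$
By Lemma 5 and the backward equation, $P_s\phi(i)$ and $\partial_sP_s\phi(i)$ are $O(e^{(1-\rho)s})$ for $i\le\ell$. We write $*$ for convolution on $[0,\infty)$ and $\mathcal L$ for the Laplace transform.

**Lemma 8.** Fix $\varepsilon>0$ and let $\theta\ge\theta_0+\varepsilon$. Then
$$N_\phi=h_\phi*F+\eta_\phi,\qquad \|\eta_\phi(s)\|_2\le Ce^{\theta s}.$$
If $\phi$ is constant above a fixed $J$, then also $\sup_se^{-\theta s}|\eta_\phi(s)|=O_P(1)$.

*Proof.* Choose $\beta$ with $\beta\lambda\le\theta-\varepsilon/2$. The error $\eta_\phi(s)$ equals
$$\sum_v\big[\phi(D_v(s))-P_{s-T_v}\phi(I_v)\big]+\sum_{i\le\ell}\int_{[0,s]}P_{s-r}\phi(i)\,d\Delta_i(r)+\int_0^sh_\phi(s-r)\big(dA(r)-F(r)dr\big).$$

In the first sum, the $v$th term is the terminal value of the martingale
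$$r\mapsto\mathbf 1\{T_v\le r\}\big[P_{s-r}\phi(D_v(r))-P_{s-T_v}\phi(I_v)\big].$$
These martingales have finite variation and no common jumps, so they are orthogonal. By (3.4), the second moment of their sum is at most $C\,\mathbb E\sum_ve^{2(1-\rho)(s-T_v)}\le Ce^{2\theta s}$.

For the second term, integrate by parts and use $\|\Delta_i(r)\|_2\le Ce^{\beta\lambda r}$. For the third, use the Itô isometry and $\mathbb EF(r)\le Ce^{\lambda r}$.

Now suppose $\phi$ is constant above $J$. Then the first sum is
$$\sum_{j\le J}\int_0^s\nabla P_{s-r}\phi(j)\,d\mathcal N_j(r),$$
where $\mathcal N_j$ is the compensated number of jumps from $j$ to $j+1$. The processes $\mathcal N_j$ and $A-\int F$ are $O_P(e^{\theta r})$ uniformly in $r$, by Doob's inequality on unit intervals. The same holds for $\Delta_i$, by Lemma 6. All the kernels and their derivatives are bounded, so integration by parts gives the uniform bound. ∎

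Let $g(j)=f(j)-j$ and $b_0=1+\mathbb EI/\mu$. Since $\sum_vD_v=A+\sum_vI_v$, (3.3) gives
$$F=b_0A+N_g+O((1+A)^\beta).$$
Lemma 8, applied with $\varepsilon/2$, yields the renewal equation
$$F=(b_0+h_g)*F+\eta_0,\qquad \mathbb E\int_0^\infty e^{-2\theta s}\eta_0(s)^2ds\le C\quad(\theta\ge\theta_0+\varepsilon).\tag{4.1}$$

Start $X$ from $I$. Then $\mu\Lambda(z)$ is the expected number of jumps of $X$, discounted at rate $z$. So it is the Laplace transform of $\mathbb Ef(X(s))$. From $\mathbb EX(s)=\mathbb EI+\int_0^s\mathbb Ef(X(r))dr$ we get
$$\Lambda=(b_0-1+\Lambda)/z+\mathcal Lh_g,\qquad\text{that is,}\qquad\Phi(z)=1-b_0/z-\mathcal Lh_g(z).$$
This extends $\Phi$ analytically to $\Re z>1-\rho$. The bounds on $h_g$ and $h_g'$ give
$$|\Phi(z)-1|\le C/|z|\qquad(\Re z\ge1-\rho+\varepsilon).\tag{4.2}$$

The zero at $\lambda$ is simple, because $\Lambda'(\lambda)<0$. There is no other zero with $\Re z\ge\lambda$, because at any other such point $|\pi_{i,j}(z)|<\pi_{i,j}(\lambda)$ for $j\ge i$. By (4.1),
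$$\mathcal LF=\mathcal L\eta_0/\Phi\qquad(\Re z>\lambda).\tag{4.3}$$

Fix $J\ge\ell$ and let $\chi=\mathbf 1_{>J}$. For a polynomial $\Pi$, define a statistic of $G_n$ by
$$y(\Pi)=\frac1n\sum_{v\le n}\big(\Pi(\mathcal A)\chi\big)(D_v).$$
For example, $y(1)=N_{>J}/n$ and $y(z)=f(J)N_J/n$.

**Lemma 9.** Let $d=J-\ell+1$ and $\theta_0+\varepsilon\le\theta\le\lambda$. Let $\Pi$ have degree at most $d$ and bounded coefficients. Suppose that $\Pi/\Phi$ is analytic and bounded by $C|z|^d$ on $\Re z>\theta$. Then
$$y(\Pi)=O_P(n^{\theta/\lambda-1}).$$

*Proof.* Put $\phi=\Pi(\mathcal A)\chi$. For $l<d$, the function $\mathcal A^l\chi$ vanishes on $\{0,\dots,\ell\}$, so $h_\chi^{(l)}(0)=0$. Hence
$$\mathcal Lh_\phi=\Pi\,\mathcal Lh_\chi,\qquad \mathcal Lh_\chi(z)=\frac{\mathbb E\pi_{I,J}(z)}{\mu z}=O(|z|^{-d-1}).$$
So $\mathcal Lh_\phi/\Phi$ is analytic and $O(1/|z|)$ on $\Re z>\theta$. By the Paley–Wiener theorem it is the Laplace transform of a function $r_0$ with $\int_0^\infty e^{-2\theta s}|r_0(s)|^2ds\le C$.

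By (4.3), $h_\phi*F=r_0*\eta_0$. Cauchy–Schwarz, (4.1) and Lemma 8 now give $\sup_se^{-\theta s}|N_\phi(s)|=O_P(1)$. Take $s=T_n$, and use Lemma 6 and $V(T_n)-n=O(n^\beta)$. ∎

**Lemma 10.** There are constants $R_0,B_0,c,C$ such that the following hold for each $f\in\mathcal F$.

(a) There are $\theta\in[\theta_0+c,\lambda(1-\kappa)]$ and a real polynomial $S_f$, of degree less than $R_0$ and with coefficients bounded by $B_0$, such that $S_f(\lambda)=1$ and $(z-\lambda)S_f/\Phi$ is analytic and bounded by $C|z|^{1+\deg S_f}$ on $\Re z>\theta$.

(b) The function $(z-\lambda)/\Phi$ is analytic and bounded by $C|z|$ on $\Re z>\lambda-c$.

*Proof.* The class $\mathcal F$ is compact under pointwise convergence. By dominated convergence, $\Lambda(z)$ is continuous in $f$ for real $z>1$, and hence so is $\lambda$. By (4.2) and Vitali's theorem, $\Phi$ is continuous in $f$, locally uniformly on $\Re z>1-\rho$.

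Fix $f_0\in\mathcal F$. Using (3.2), choose $\theta\in(\theta_0,\lambda(1-\kappa))$ such that $\Phi_{f_0}$ has no zero on the line $\Re z=\theta$. By (4.2), $|\Phi_f|\ge1/2$ in the half-plane $\Re z\ge\theta$ outside a fixed half-disc.

For $f$ near $f_0$, $|\Phi_f|$ is bounded below on the boundary of this half-disc. By Hurwitz's theorem, the zeros inside it converge, with multiplicity, to those of $\Phi_{f_0}$ as $f\to f_0$. In particular, the zeros $z_i\ne\lambda$ are bounded in number and satisfy $\Re z_i\le\lambda-2c$.

Take $S_f=\prod_i(z-z_i)/(\lambda-z_i)$. The bound in (a) holds outside the half-disc and on its boundary. It holds inside by the maximum principle. Dividing by $S_f$ gives (b). Finitely many such neighbourhoods cover $\mathcal F$. ∎

## 5. The neighbours of hubs

Put $\mathcal E=nu^{1-\lambda}$. This is the order of the number of edges entering vertices of in-degree above $u$. The next proposition is the main estimate, and it needs no spectral condition.

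**Proposition 11.** For each fixed $j\ge0$, uniformly in $u\ge1$,
$$f(j)Q_j-Q_{>j}=O_P\big(\sqrt{\mathcal E}+\mathcal Eu^{-\rho}\big).$$

*Proof.* **Test functions.** Let
$$\psi=\psi_j=f(j)\mathbf 1_{=j}-\mathbf 1_{>j}=(\mathcal A-1)\mathbf 1_{>j}.$$
The operator $\mathcal A$ preserves the finite-dimensional space of functions that are constant above $j$. On that space, $P_r=e^{r\mathcal A}$ is defined for all real $r$. Set
$$\Psi_r(i)=P_r\psi(i)+P_r\mathbf 1_{>j}(0).$$
Since $\Psi_r(0)=P_r\mathcal A\mathbf 1_{>j}(0)$, we have
$$\Psi_0=\psi,\qquad\partial_r\Psi_r=\mathcal A\Psi_r+\Psi_r(0).\tag{5.1}$$
Both $\psi+1$ and $\mathbf 1_{>j}-1$ vanish above $j$, and $\mathbb P(X(r)\le j)\le Ce^{-cr}$. So $\Psi_r$ and $\partial_r\Psi_r$ are $O(e^{-cr})$, uniformly in $i$, for $r$ bounded below.

**An approximate martingale.** By Lemma 6 it suffices to work on the event $|T_n-t_n|\le a$, for a fixed $a$. Constants below may depend on $a$. Let $s_0=(t_n-\log u)_+$. For $|T-t_n|\le a$ and $s_0\le s\le t_n+a$, write
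$$r=T-s,\qquad u_s=ue^{-r},\qquad w_v=w(D_v(s)/u_s),\qquad w_v^+=w((D_v(s)+1)/u_s),$$
$$Y_v(s)=\sum_{x\to v}\Psi_r(D_x(s)),\qquad U^T(s)=\sum_vw_vY_v(s).$$
The sum defining $Y_v$ runs over the $D_v(s)-I_v$ non-initial edges into $v$. A sender that is not yet born is given in-degree 0. This is also its in-degree at birth, since $IM=0$.

We may assume $u\ge e^a$, since for bounded $u$ the claim is trivial. Then $T_n\ge s_0$.

Call $v$ *big* at time $s$ if $1+D_v(s)>e^{-a}ue^{s-t_n}$. Only big vertices can have $w_v^+\ne0$. Put $Z_b(s)=\sum_{v\text{ big}}(1+D_v(s))^b$. Lemma 7(a) gives
$$\mathbb EZ_b(s)\le C\mathcal Eu^{b-1}e^{b(s-t_n)}\qquad(0\le b\le1).\tag{5.2}$$
Each vertex has at most $\ell$ initial edges, so
$$U^{T_n}(T_n)=f(j)Q_j-Q_{>j}+O_P(\mathcal E/u).$$
Also $\sup_T|U^T(s_0)|\le CA(s_0)=O_P(\mathcal E/u)$.

**The drift.** New edges enter $v$ at rate $f(D_v)$, and each adds $\Psi_r(0)$ to $Y_v$. By (5.1), each existing edge with a born sender contributes drift $-\Psi_r(0)$. At most $m$ edges have an unborn sender. So the drift of $Y_v$ is
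$$\big(f(D_v)-D_v\big)\Psi_r(0)+O(e^{-cr})=O\big(e^{-cr}(1+D_v)^{1-\rho}\big).\tag{5.3}$$

The drift of $w_v$ is
$$f(D_v)(w_v^+-w_v)-(D_v/u_s)\,w'(D_v/u_s).$$
It vanishes unless $u_s-1<D_v<2u_s$. In that range it is $O((1+D_v)^{-\rho})$, by Taylor's formula and $u_s\ge e^{-a}$.

Moreover $|Y_v|\le Ce^{-cr}D_v$. The common jumps of $w_v$ and $Y_v$ contribute $f(D_v)(w^+_v-w_v)\Psi_r(0)=O(e^{-cr})$ to the drift of their product. Births do not change $U^T$.

The drift of $U^T$ is therefore bounded by $Ce^{-c(t_n-s)}Z_{1-\rho}(s)$, simultaneously for all $T$. By (5.2), its time integral is $O_P(\mathcal Eu^{-\rho})$.

**The martingale part.** When $D_x$ jumps, $U^T$ changes by
$$\zeta_x=w_x^+\Psi_r(0)+(w_x^+-w_x)Y_x+\nabla\Psi_r(D_x)\sum_{v:\,x\to v}w_v.\tag{5.4}$$
Let $\mathcal M^T$ be the compensated sum of these jumps after time $s_0$.

The first two terms in (5.4) vanish unless $x$ is big. The last vanishes unless $D_x\le j$ and $x$ has sent an edge to a big vertex. All three terms are $O(e^{-cr})$. So are their derivatives in $T$, because $yw'(y)$ is Lipschitz and supported on $[1,2]$. Therefore
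$$\sum_xf(D_x)\big(\zeta_x^2+(\partial_T\zeta_x)^2\big)\le CZ_1(s).\tag{5.5}$$
Doob's inequality and (5.2) give, for each $T$,
$$\mathbb E\sup_s|\mathcal M^T(s)|^2+\mathbb E\sup_s|\partial_T\mathcal M^T(s)|^2\le C\mathcal E.\tag{5.6}$$
Integrating in $T$ gives $\sup_{T,s}|\mathcal M^T(s)|=O_P(\sqrt{\mathcal E})$. We may therefore substitute the random value $T=s=T_n$. Altogether,
$$f(j)Q_j-Q_{>j}=\mathcal M^{T_n}(T_n)+O_P(\mathcal Eu^{-\rho}),\tag{5.7}$$
and the proposition follows. ∎

Let $q$ be the probability law on $\{0,1,\dots\}$ with $q_{>j}=\pi_{0,j}(1)$. It satisfies $f(j)q_j=q_{>j}$.

Suppose $\mathcal E/Q=O_P(1)$. Use Proposition 11 and $Q_j=Q_{>j-1}-Q_{>j}$, where $Q_{>-1}=Q$. Induction on $j$ gives
$$Q_{>j}/Q=q_{>j}+O_P\big(\mathcal E^{-1/2}+u^{-\rho}\big).\tag{5.8}$$

## 6. Proofs of Theorems 1 and 3(a)

**The threshold.** The condition $N_{>2u}\ge u^\nu$ is monotone in $u$, and
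$$nu^{-\lambda}/u^\nu=(u_*/u)^{\lambda+\nu}.$$
By Lemma 7(a), the condition fails with probability close to 1 when $u/u_*$ is a large constant. By Lemma 7(b), it holds with probability close to 1 when $u/u_*$ is a small constant. So, with probability close to 1, $\hat u$ is one of boundedly many deterministic powers of two comparable to $u_*$.

For these thresholds $\mathcal E\asymp u_*^{1+\nu}\ge u_*^{2\rho}$. At $u=\hat u$ we also have $Q\ge\hat uN_{>2\hat u}\ge\hat u^{1+\nu}$. Proposition 11 and a union bound therefore show that (5.8) holds at $u=\hat u$, with error $O_P(n^{-\kappa})$. Each $q_j$ is bounded below, so for each fixed $j$,
$$\hat f(j):=Q_{>j}/Q_j=f(j)+O_P(n^{-\kappa}).\tag{6.1}$$

**Proof of Theorem 3(a).** Under (G), Lemma 9 applies to $\Pi=z-\lambda$ with $\theta=\lambda(1-\kappa)$. By Lemma 7(b), $1/y(1)=O_P(1)$. Hence
$$f(J)N_J/N_{>J}=\lambda+O_P(n^{-\kappa}).\tag{6.2}$$
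Combine this with (6.1). ∎

**The general estimator.** The construction is a form of Prony's method for recovering the exponents in a finite sum of exponentials.

Fix an integer $R\ge R_0$ and a number $B\ge\max(2B_0,\sup_{\mathcal F}\lambda)$. Put $J=\ell+2R-2$, so that $d=2R-1$ in Lemma 9. The function $\Pi(\mathcal A)\chi$ involves $f$ only through $f(0),\dots,f(J)$. Define $\hat y(\Pi)$ by replacing these values with $\hat f(0),\dots,\hat f(J)$ in $y(\Pi)$. Then $\tilde\lambda=\hat y(z)/\hat y(1)$.

Let $(\hat\lambda,\hat S)$ be a measurable minimiser of
$$\max_{0\le i<R}\big|\hat y\big(z^i(z-x)S(z)\big)\big|.\tag{6.3}$$
The minimum is over $x\in[1,B]$ and real polynomials $S$ of degree less than $R$, with coefficients in $[-B,B]$ and $S(\tilde\lambda)=1$. This set is compact and contains $S=1$.

**Proof of Theorem 1.** Consider polynomials $\Pi$ of degree at most $2R-1$ with bounded coefficients. By (6.1), uniformly over such $\Pi$,
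$$\hat y(\Pi)=y(\Pi)+O_P(n^{-\kappa}).$$
Lemmas 9 and 10(b) give $y(z^i(z-\lambda))=o_P(1)$ for $i\le2R-2$. So, again uniformly,
$$\hat y(\Pi)=\Pi(\lambda)\,y(1)+o_P(1).\tag{6.4}$$
Since $1/y(1)=O_P(1)$, it follows that $\tilde\lambda=\lambda+o_P(1)$.

Put $S_0=S_f/S_f(\tilde\lambda)$. With probability tending to 1, the pair $(\lambda,S_0)$ is feasible. By Lemmas 9 and 10(a), its value in (6.3) is $O_P(n^{-\kappa})$. The value at $(\hat\lambda,\hat S)$ is no larger. Both $S_0$ and $\hat S$ have degree less than $R$ and bounded coefficients, so linearity gives
$$\hat y\big((z-\lambda)S_0\hat S\big)=O_P(n^{-\kappa}),\qquad \hat y\big((z-\hat\lambda)\hat SS_0\big)=O_P(n^{-\kappa}).$$
Subtracting,
$$(\hat\lambda-\lambda)\,\hat y(S_0\hat S)=O_P(n^{-\kappa}).$$
Since $S_0(\tilde\lambda)=\hat S(\tilde\lambda)=1$, (6.4) gives $\hat y(S_0\hat S)=y(1)+o_P(1)$. Hence $\hat\lambda-\lambda=O_P(n^{-\kappa})$, uniformly over $\mathcal F$. ∎

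## 7. Proof of Theorem 2

We use Le Cam's two-point method. Let $u=C_1u_*$ and $\varepsilon=c_1u^{-\rho}$, with constants to be chosen, and put
$$f_n(j)=f(j)\big(1+\varepsilon\mathbf 1\{j\le u\}\big).$$
Then $0\le f_n(j)-f(j)\le Cc_1(j+1)^{1-\rho}$. So $f_n\in\mathcal F(\rho,K)$ when $c_1$ is small.

**The indices are separated.** Once $u\ge\ell$, replacing $f$ by $f_n$ multiplies the first factor of every product in $\Lambda(\lambda)$ by at least $1+c\varepsilon$. No other factor decreases. Thus $\Lambda_{f_n}(\lambda)\ge1+c\varepsilon$. Since $|\Lambda_{f_n}'|\le C$ on $[\lambda,\infty)$, we get $\lambda(f_n)\ge\lambda+c\varepsilon$.

On the other hand, $f_n\le(1+\varepsilon)f$ gives $\lambda(f_n)\le(1+\varepsilon)\lambda$. Hence
$$\lambda(f_n)-\lambda(f)\asymp n^{-\kappa(f)},\qquad n^{-\kappa(f_n)}\sim n^{-\kappa(f)}.$$
It remains to show that the two laws of the history are within total variation distance $2\eta$.

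**The case $\rho\le1/2$.** Here $u_*=n^{1/\lambda}$. By Lemma 7(a), we can choose $C_1$ so that $\mathbb P_f(N_{>u}>0)\le\eta$. The two rules have identical transition probabilities until some in-degree exceeds $u$. So the distance is at most $\eta$.

**The case $\rho>1/2$.** Take $C_1=1$. Call an attachment a *hit* if its target has in-degree above $u$. By Lemma 7(a), there is an integer $b\le C_\eta nu^{1-\lambda}=C_\eta u^{2\rho}$ such that, with $\mathbb P_f$-probability at least $1-\eta$, there are fewer than $b$ hits.

Given the past, the two laws of the next target differ only in the probability of a hit. If this probability is $p$ under $f$, it is $p/(1+\varepsilon(1-p))$ under $f_n$. The Kullback–Leibler divergence of this step is
$$p\log(1+\varepsilon)+\log\Big(1-\frac{p\varepsilon}{1+\varepsilon}\Big)\le p\varepsilon^2.$$

Stop the history at the $b$th hit or at $G_n$, whichever comes first. The expected sum of the values $p$ up to that point is the expected number of hits, which is at most $b$. By the chain rule, the divergence between the stopped laws is at most $b\varepsilon^2\le C_\eta c_1^2$.

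For small $c_1$, Pinsker's inequality bounds the distance between the stopped laws by $\eta$. The full histories are then within distance $2\eta$.

In both cases, every test between $f$ and $f_n$ has error probabilities summing to at least $1-2\eta$. Apply this to the test that selects the index closer to $\lambda^*$. ∎

## 8. Proof of Theorem 4

From now on $f$ is fixed. Let $\bar F(s)=\int_0^sF$. By (4.3), the Laplace transform of $F-\lambda\bar F$ is
$$\frac{z-\lambda}{z\Phi(z)}\,\mathcal L\eta_0(z).$$
By Lemma 10(b), the multiplier is bounded and analytic on $\Re z>\lambda-c$. By Paley–Wiener and (4.1), $e^{-(\lambda-c)s}(F-\lambda\bar F)$ is almost surely square integrable.

So the derivative of $e^{-\lambda s}\bar F(s)$ is integrable, and this function converges to a limit $W$. We also have $A-\bar F=o(e^{\lambda s})$, and $W>0$ by Lemma 6. Thus, almost surely,
$$A(s)\sim\mu V(s)\sim We^{\lambda s},\qquad T_n-t_n\text{ converges}.\tag{8.1}$$

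Lemma 8 with $\phi=\mathbf 1_{>j}$ now gives
$$N_\phi(s)/V(s)\to\mu\lambda\,\mathcal Lh_\phi(\lambda)=\mathbb E\pi_{I,j}(\lambda).$$
Together with (3.1), this proves (a).

**Lemma 12.** Almost surely, $N_{>x}/(nx^{-\lambda})$ is bounded over all $n$ and $x>0$. It tends to a positive deterministic constant as $\min(x,nx^{-\lambda})\to\infty$.

*Proof.* In this proof we do not condition on the marks, so the $X_v$, $v\ge2$, are i.i.d.

If $Z_v\ge0$ are i.i.d. with finite mean, then almost surely
$$k^{-1}\#\{v:v<kZ_v\}\to\mathbb EZ_v\qquad(k\to\infty).\tag{8.2}$$
Indeed, the count has mean $k\,\mathbb EZ_v+O(1)$ and variance $O(k)$. Apply Chebyshev's inequality and Borel–Cantelli along the squares, and then use monotonicity. The count is zero for all small $k$, so the ratio in (8.2) is also bounded over $k>0$.

Put $k=nx^{-\lambda}$, $\xi_v(s)=e^{-s}X_v(s)$ and $\bar\xi_v=\sup_s\xi_v(s)$. Then $D_v>x$ in $G_n$ exactly when
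$$v<k\,\omega_{v,n}\,\xi_v(T_n-T_v)^\lambda,\qquad\omega_{v,n}=(v/n)e^{\lambda(T_n-T_v)}.$$
By (8.1), $\omega_{v,n}$ is bounded, and it tends to 1 as $v\to\infty$, uniformly in $n\ge v$. Boundedness of $N_{>x}/k$ follows from (8.2) with $Z_v=\bar\xi_v^\lambda$.

For the limit, fix $L$ and $L'$. By (8.2), the vertices with $\bar\xi_v>L'$ contribute asymptotically at most $Ck\,\mathbb E[\bar\xi^\lambda;\bar\xi>L']$.

The other vertices can count only if $v=O(k)=o(n)$, so their ages eventually exceed $L$. Bound $\xi_v(T_n-T_v)$ by its infimum and its supremum over $s\ge L$, and apply (8.2) to both. Let $L\to\infty$ and then $L'\to\infty$. The limit is $\mathbb E\,\xi(\infty)^\lambda$, which is positive by Lemma 5. ∎

Let $x=D_{(k+1)}$, where $k\to\infty$ and $k/n\to0$. Lemma 12 gives $N_{>xy}/k\to y^{-\lambda}$ for $y\ge1$, with the bound $N_{>xy}/k\le Cy^{-\lambda}$. Therefore
$$\mathrm{Hill}_k=\int_1^\infty\frac{N_{>xy}}k\,\frac{dy}y\to\frac1\lambda,\qquad\mathrm{KS}_k\to0.$$
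This proves (b), and it shows that $\mathrm{KS}_{\hat k}\to0$.

For any admissible $k$, the jumps of the empirical tail give $\mathrm{KS}_k\ge\max(1,N_{x+1})/(2k)$. So $\hat k\to\infty$. If $k\ge\varepsilon n$, then $x$ is bounded, and $N_{x+1}/n$ is bounded below for large $n$ by (a). So $\hat k/n\to0$, and (c) follows from (b). ∎

## 9. Proof of Theorem 3(b)

We use the notation of Section 5 with $j=J$. The assumptions on $u$ give
$$s_0\to\infty,\qquad\mathcal E\to\infty,\qquad\mathcal E/n\to0,\qquad u^{-\rho}+n^{-\kappa}=o(\mathcal E^{-1/2}).$$

**Step 1: reduction.** Lemma 12 and dominated convergence give $Q\sim c_1\mathcal E$ and $Q^{(2)}\sim c_2\mathcal E$, with positive deterministic constants. We will prove
$$\mathcal M^{T_n}(T_n)/\sqrt{\mathcal E}\Rightarrow N\big(0,\,c_2\,q(\psi^2)\big),\tag{9.1}$$
where $q(\phi)=\sum_iq_i\phi(i)$.

This suffices. By (5.7), (5.8) and (6.2),
$$\log(\tilde\lambda/\lambda)=-\mathcal M^{T_n}(T_n)/Q_{>J}+o_P(\mathcal E^{-1/2}).$$
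Also $q(\psi^2)=q_{>J}^2(1/q_J+1/q_{>J})$. The theorem then follows from (5.8) and Slutsky's lemma.

**Step 2: a terminal time known in advance.** Let $n'\to\infty$ so slowly that $s_0-t_{n'}\to\infty$. Put $\tau=t_n+T_{n'}-t_{n'}$. By (8.1), $T_n-\tau\to0$.

Condition on the event $\{T_{n'}\le s_0,\ |\tau-t_n|\le a-1\}$. This event is determined by time $s_0$, and its probability is close to 1 when $a$ and $n$ are large. Under this conditioning, $\mathcal M^\tau$ is a martingale with bounded jumps.

By (5.6) and Cauchy–Schwarz in $T$,
$$\sup_s|\mathcal M^{T_n}(s)-\mathcal M^\tau(s)|\le|T_n-\tau|^{1/2}\,O_P(\sqrt{\mathcal E}).$$
By (5.5), monotonicity of degrees and Lemma 7(a), the quadratic variation of $\mathcal M^\tau$ over $[\tau-\varepsilon,\tau+\varepsilon]$ has mean $O(\varepsilon\mathcal E)$. So Doob's inequality gives
$$\mathcal M^{T_n}(T_n)=\mathcal M^\tau(\tau)+o_P(\sqrt{\mathcal E}).$$

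By the martingale central limit theorem, it remains to show that
$$\frac1{\mathcal E}\int_{s_0}^\tau\sum_xf(D_x)\zeta_x^2\,ds\to c_2\,q(\psi^2)\quad\text{in probability}.\tag{9.2}$$
By (5.2) and (5.5), the times $s<t_n-L$ contribute $O(e^{-L})$ in mean. We therefore fix a large $L$ and consider $s\in[t_n-L,t_n+a]$.

**Step 3: the neighbours of a typical hub follow the law $q$.** Put
$$\mathcal Y(s)=\sum_{v\text{ big}}\ \sum_{i\le J}\Big|\sum_{x\to v}\psi_i(D_x(s))\Big|,$$
where again only non-initial edges are counted.

The innermost sum is the terminal value of the process $Y_v$ built from $\psi_i$ with $T=s$. That process starts at 0 at time $T_v$ and has drift (5.3). Its jumps have size $O(e^{-cr})$ and total rate $O(1+D_v)$. As $\rho>1/2$, its second moment given $T_v$ is at most $Ce^{s-T_v}$.

By Cauchy–Schwarz and Lemma 5, vertex $v$ contributes at most
$$Ce^{(s-T_v)/2}\min\big(1,(e^{s-T_v}/u)^p\big)$$
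to $\mathcal Y(s)$ in conditional mean, for any fixed $p$. Summing with (3.4) gives $\mathbb E\mathcal Y(s)\le C\mathcal Eu^{-1/2}=o(\mathcal E)$.

The functions $\psi_0,\dots,\psi_J$ are linearly independent and have $q$-mean zero. So they span the $q$-centred functions that are constant above $J$. For bounded $\phi$ that are constant above $J$, it follows that
$$\sum_{v\text{ big}}\Big|\sum_{x\to v}\big(\phi(D_x)-q(\phi)\big)\Big|\le C\mathcal Y(s).\tag{9.3}$$

**Step 4: few vertices send two edges to hubs.** Let $\mathcal D$ count the vertices that, by time $t_n+a$, have sent at least two non-initial edges to vertices that are big at some time in $[t_n-L,t_n+a]$. We claim that $\mathcal D=o_P(\mathcal E)$.

There are $O_P(\mathcal E/u)$ such targets. Fix $\varepsilon>0$, and call an edge *heavy* if its target had in-degree above $\varepsilon u$ when it arrived. These targets receive at most $(\varepsilon+1/u)\,O_P(\mathcal E)$ edges that are not heavy.

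By Lemma 7(a), the vertices with in-degree above $\varepsilon u$ at time $t_n+a$ have total in-degree $O_P(\mathcal E)$. This also bounds the number of heavy edges.

Choose $s_1$ with $\mathcal E\ll e^{\lambda s_1}\ll n$. Before $s_1$ there are $o_P(\mathcal E)$ heavy edges, again by Lemma 7(a). Between $s_1$ and $t_n+a$, the conditional probability that the next edge is heavy is uniformly $O_P(\mathcal Ee^{-\lambda s_1})=o_P(1)$, by Lemma 6.

So the number of heavy edges after $s_1$ that come within $m$ steps of an earlier heavy edge has compensator $o_P(\mathcal E)$. By Lenglart's inequality, this number is itself $o_P(\mathcal E)$. Letting $\varepsilon\to0$ proves the claim.

**Step 5: the variance.** For $\phi$ constant above $J$ we have
$$q(\mathcal A\phi)=q(\phi)-\phi(0),$$
as one checks on constants and on the functions $\mathbf 1_{>i}$. By (5.1), $\partial_rq(\Psi_r)=q(\Psi_r)$. Since $q(\psi)=0$, we get $q(\Psi_r)=0$ for all $r$. Hence (9.3) gives $\sum_{v\text{ big}}|Y_v|\le C\mathcal Y(s)$.

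For large $n$, no big vertex has in-degree at most $J$. Square (5.4), and use $f(D_v)(w_v^+-w_v)=O(1)$ and (9.3) with $\phi=f\,(\nabla\Psi_r)^2$. This gives
$$\sum_xf(D_x)\zeta_x^2=\Gamma(r)\sum_vw_v^2D_v+O\big(1+Z_{1-\rho}(s)+\mathcal Y(s)+\mathcal D\big),$$
where
$$\Gamma(r)=\Psi_r(0)^2+q\big(f\,(\nabla\Psi_r)^2\big).$$
The error term integrates to $o_P(\mathcal E)$ over our time interval.

The graph at time $s$ lies between $G_{V(s)}$ and $G_{V(s)+1}$. By (8.1), $V(\tau-r)\sim ne^{-\lambda r}$. So Lemma 12 gives, at $s=\tau-r$ and uniformly for bounded $r$,
$$\sum_vw_v^2D_v\sim c_2V(s)\,u_s^{1-\lambda}\sim c_2e^{-r}\mathcal E.$$
Letting $L\to\infty$, the left side of (9.2) tends to $c_2\int_0^\infty e^{-r}\Gamma(r)\,dr$.

Finally, use the identity $2\Psi\mathcal A\Psi=\mathcal A(\Psi^2)-f(\nabla\Psi)^2$, together with (5.1) and $q(\Psi_r)=0$. They give
$$\frac d{dr}\Big(e^{-r}q(\Psi_r^2)\Big)=-e^{-r}\Gamma(r).$$
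So $\int_0^\infty e^{-r}\Gamma(r)\,dr=q(\psi^2)$. This proves (9.2), and hence (9.1) and the theorem. ∎

## 10. Scope

The threshold $\hat u$ uses the value of $\rho$. The constants $R$ and $B$ must be large enough for the given class and law of the marks. Edges created between two existing vertices are not covered. The comparison with Hill's estimator rests on [15, 16], and I do not prove a lower bound for all estimators that use only the degree sequence.
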